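# A short proof of zero-dimensional Cantor spectrum for multidimensional limit-periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Fillman and Gorodetski constructed limit-periodic Schrödinger operators on $\mathbb R^d$ whose spectrum is a Cantor set of zero lower box-counting dimension. We give a short, complete proof of their theorem from textbook facts. Spectral gaps are opened by an explicit formula. Thinness of the spectrum then follows from the Cayley–Hamilton identity and a single test function.

## 1. Introduction

All potentials are real, bounded and continuous, and $L_V=-\Delta+V$. Let $\mathrm{LP}(\mathbb R^d)$ be the uniform closure of the set of periodic potentials. It is a complete metric space.

A *generalized Cantor set* is a nonempty closed subset of $\mathbb R$ with empty interior and no isolated points. Let $N(\delta;S)$ be the least number of intervals of length $\delta$ needed to cover $S$. A set $S\subseteq\mathbb R$ has *zero lower box-counting dimension* if
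$$\liminf_{\delta\downarrow0}\frac{\log^+ N(\delta;S\cap[-a,a])}{\log(1/\delta)}=0\qquad\text{for every }a>0 .$$

**Theorem.** *There is a dense $G_\delta$ set $\mathcal B\subseteq \mathrm{LP}(\mathbb R)$ with the following property. If $W\in\mathcal B$, $d\ge1$ and*
$$V(x_1,\dots,x_d)=W(x_1)+\dots+W(x_d),$$
*then $V\in\mathrm{LP}(\mathbb R^d)$, and $\sigma(L_V)$ is a generalized Cantor set of zero lower box-counting dimension and zero Lebesgue measure.*

With "dense" in place of "dense $G_\delta$", this is the main theorem of Damanik, Fillman and Gorodetski [4]. The case $d=1$ is their one-dimensional theorem.

### Previous proofs

The difficulty is to perturb a periodic potential on $\mathbb R$ so that its spectrum in a given energy window becomes extremely thin. For this, [4] quotes a lemma of Damanik, Fillman and Lukic [3], who adapted a construction of Avila [1]. The proof of that lemma has two steps.

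1. One finds finitely many small perturbations whose resolvent sets cover the window. In [3] this uses Simon's theorem that generically all gaps are open [13].
2. One concatenates long blocks of these perturbations and shows that the resulting bands are short. In [3] this uses a formula from [2] for the derivative of the integrated density of states. That derivative is bounded below by the norms of matrices conjugating the monodromies to rotations, and those norms are bounded below using the growth of transfer matrices.

The first step has since been simplified and generalized. Eichinger, Fillman, Gwaltney and Lukić [6], treating Dirac and CMV operators, open a gap at one energy at a time and then use compactness. Their gaps come from inverse spectral theory and the fact that two noncommuting elliptic matrices generate a semigroup containing a hyperbolic one. Fillman, Gradner and Hendricks [7] replace the inverse theory by an analyticity argument, which Fillman and Lim [8] extend. To my knowledge, the continuum proofs all still use the density of states for the second step.

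### What is new

The contribution is the proof. I keep Avila's concatenation, the use of compactness from [6], and the passage to $\mathbb R^d$ from [4]. Both technical steps are replaced by short computations.

* **Opening a gap (Lemma 1).** If $u$ is a real periodic solution at energy $E$, then adding $4tuu'+t^2u^4$ to the potential puts $E$ in a gap. No genericity theorem, inverse theory or semigroup lemma is needed.
* **Thinness (Lemma 2).** If a periodic potential contains three consecutive copies of a block with large discriminant at a spectral energy $E$, then $E$ is close to a periodic eigenvalue. This gives the required cover directly. The density of states, conjugacies to rotations and band structure are not used.

The ingredients have classical sources. The ansatz in Lemma 1 is of von Neumann–Wigner type [14], and its linear term $2t(u^2)'$ is familiar from the isospectral flows in [11]. Applying Cayley–Hamilton to repeated blocks is the idea behind Gordon's lemma [9]. Changing the boundary condition by a gauge transformation where the wave function is small goes back to Kohn [10].

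### Standard facts

Let $U$ be an $\ell$-periodic potential on $\mathbb R$. The shift $(Sy)(x)=y(x+\ell)$ acts on the two-dimensional space of solutions of $-y''+Uy=Ey$, with determinant $1$. Its trace is the *discriminant* $D_{U,\ell}(E)$. We use two facts from Floquet theory [5, Chapters 1, 2, 5].

* **(F1)** $D_{U,\ell}$ is a nonconstant entire function, real on $\mathbb R$.
* **(F2)** If $E\in\sigma(L_U)$, some nonzero solution satisfies $y(x+\ell)=e^{i\theta}y(x)$ with $\theta\in[-\pi,\pi]$.

If $E$ is real and $|D_{U,\ell}(E)|>2$, then $S$ has real eigenvalues $\mu,\mu^{-1}$ with $|\mu|>|D_{U,\ell}(E)|-1$. In that case
$$|D_{U,k\ell}(E)|=|\mu|^k+|\mu|^{-k}\ge\big(|D_{U,\ell}(E)|-1\big)^k\qquad(k\ge1).\tag{1}$$

From general spectral theory [12] we use the min-max principle, Weyl's criterion, the spectrum of a tensor sum (recalled in Section 4), and the following two bounds for a self-adjoint operator $H$.

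* **(S1)** $\operatorname{dist}(E,\sigma(H))\le\|(H-E)f\|$ for every unit vector $f$ in the domain of $H$.
* **(S2)** If $B$ is bounded and self-adjoint, every point of $\sigma(H+B)$ is within $\|B\|$ of $\sigma(H)$.

## 2. Two lemmas

In Sections 2 and 3, all potentials are functions on $\mathbb R$.

**Lemma 1.** *Let $V$ be $p$-periodic, $E\in\mathbb R$ and $\varepsilon>0$. There are a multiple $P$ of $p$ and a $P$-periodic potential $U$ with $\|U-V\|_\infty<\varepsilon$ and $|D_{U,P}(E)|>4$.*

*Proof.* By (1), it suffices to obtain $|D_{U,P}(E)|>2$. Adding a constant to $U$ shifts the energy. So it is enough to obtain $\|U-V\|_\infty<\varepsilon/2$ and $|D_{U,P}(E_0)|>2$ for some $E_0$ with $|E_0-E|<\varepsilon/2$.

By (F1), the values $D_{V,p}(E_0)$ at such $E_0$ fill a nondegenerate interval. If one of them lies outside $[-2,2]$, take $U=V$. Otherwise choose $E_0$ with $D_{V,p}(E_0)=2\cos 2\pi r$ and $r$ rational. The shift by $p$ then has the eigenvalue $e^{2\pi ir}$, and a corresponding eigenvector is $P$-periodic for some multiple $P$ of $p$. Its real or imaginary part is a nonzero real $P$-periodic solution $u$ of $u''=(V-E_0)u$.

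For $t>0$ put
$$\Phi(x)=t\int_0^xu(s)^2\,ds,\qquad w=ue^{\Phi},\qquad U=V+4tuu'+t^2u^4 .$$
The potential $U$ is $P$-periodic, and $\|U-V\|_\infty<\varepsilon/2$ for small $t$. We have $w'=(u'+tu^3)e^\Phi$ and
$$w''=(u''+4tu^2u'+t^2u^5)e^{\Phi}=(U-E_0)w .$$
Moreover $w(x+P)=\mu w(x)$ with $\mu=e^{\Phi(P)}>1$. Hence $D_{U,P}(E_0)=\mu+\mu^{-1}>2$. ∎

**Lemma 2.** *Let $W$ be $T$-periodic and $U$ be $\ell$-periodic, where $1\le\ell\le T$. Suppose $W=U$ on an interval of length $3\ell$. Let $H=-d^2/dx^2+W$ on the circle $\mathbb R/T\mathbb Z$. Then, with an absolute constant $C_0$,*
$$|D_{U,\ell}(E)|\cdot\operatorname{dist}(E,\sigma(H))\le C_0\big(1+\|W-E\|_\infty^{1/2}\big)\qquad\text{for all }E\in\sigma(L_W).$$

*Proof.* Translating both potentials, we may assume that the interval is $[-\ell,2\ell]$. Write $D=D_{U,\ell}(E)$ and $K=\|W-E\|_\infty^{1/2}$. By (F2), the equation $-y''+Wy=Ey$ has a solution with
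$$y(x+T)=e^{i\theta}y(x),\qquad|\theta|\le\pi,\qquad\int_0^T|y|^2=1 .$$
The functions $|y|$, $|y'|$ and $\bar yy'$ are $T$-periodic. Integration by parts gives $\int_0^T|y'|^2=\int_0^T(E-W)|y|^2\le K^2$. So on every interval of length $1$, the $L^2$ norms of $y$ and $y'$ are at most $1$ and $K$, respectively.

On $[-\ell,2\ell]$, the function $y$ agrees with a solution for the potential $U$. On such solutions, the shift $S$ by $\ell$ satisfies $S+S^{-1}=D$, by Cayley–Hamilton. Thus
$$D\,y(x)=y(x+\ell)+y(x-\ell)\qquad(0\le x\le\ell).$$
This identity and its derivative give
$$|D|\,\|y\|_{L^2(0,1)}\le2,\qquad|D|\,\|y'\|_{L^2(0,1)}\le2K.\tag{2}$$

We now remove the phase $\theta$ inside $(0,1)$. Fix, once and for all, a smooth real function $\chi$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put $g=e^{i\theta\chi}$, and let $f=gy$ on $[0,T]$. Then $f(x)=y(x+T)$ near $0$ and $f(x)=y(x)$ near $T$, so $f$ is a $C^2$ function on the circle. It has norm $1$, because $|g|=1$. Finally,
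$$(H-E)f=-2g'y'-g''y .$$
The functions $g'$ and $g''$ vanish outside $(0,1)$ and are bounded by an absolute constant. The claim follows from (2) and (S1). ∎

## 3. Periodic potentials with thin spectrum

**Proposition 3.** *Let $V$ be periodic and let $a,\varepsilon>0$. There is a constant $C$ such that, for every $n\ge1$, there are a periodic potential $W_n$ with $\|W_n-V\|_\infty<\varepsilon$ and a set $F_n$ of at most $Cn$ points satisfying*
$$\operatorname{dist}(E,F_n)\le C\,3^{-n}\qquad\text{for all }E\in\sigma(L_{W_n})\cap[-a,a].$$

*Proof.* Let $p$ be a period of $V$. The condition $|D_{U,P}(E)|>4$ is open in $E$. By Lemma 1 and compactness, there are potentials $U_0,\dots,U_{m-1}$, with periods $P_j\in p\mathbb N$ and $\|U_j-V\|_\infty<\varepsilon$, such that $\max_j|D_{U_j,P_j}|>4$ on $[-a,a]$. Fix a common multiple $P\ge1$ of the $P_j$, and put $\ell=nP$ and $T=4m\ell$. By (1),
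$$\max_j|D_{U_j,\ell}(E)|\ge3^n\qquad\text{for all }E\in[-a,a].\tag{3}$$

Let $\varphi:\mathbb R\to[0,1]$ be continuous, zero outside $(0,4)$, and equal to $1$ on $[\frac12,\frac72]$. Define
$$W_n(x)=V(x)+\sum_{j=0}^{m-1}\varphi\Big(\frac x\ell-4j\Big)\big(U_j(x)-V(x)\big)\qquad(0\le x\le T).\tag{4}$$
Since $W_n(0)=V(0)=V(T)=W_n(T)$, this extends to a continuous $T$-periodic potential. At each point at most one cutoff is nonzero. Hence $\|W_n-V\|_\infty<\varepsilon$, and $W_n$ agrees with each $U_j$ on an interval of length $3\ell$.

Let $H_n=-d^2/dx^2+W_n$ on $\mathbb R/T\mathbb Z$. Put $M=\|V\|_\infty+\varepsilon$ and $C_1=C_0(1+\sqrt{M+a})$. By Lemma 2 and (3), every $E\in\sigma(L_{W_n})\cap[-a,a]$ is within $C_13^{-n}$ of
$$F_n=\sigma(H_n)\cap(-\infty,a+C_1].$$
The eigenvalues of $-d^2/dx^2$ on the circle are $(2\pi k/T)^2$, $k\in\mathbb Z$. Since $W_n\ge-M$, the min-max principle gives
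$$\#F_n\le1+\frac T\pi\sqrt{a+C_1+M}.$$
This proves the proposition, since $T=4mPn$ and $m,P,M,C_1$ do not depend on $n$. ∎

## 4. Proof of the Theorem

**The set $\mathcal B$.** For $k\ge1$, consider the following property of $W\in\mathrm{LP}(\mathbb R)$:

> $(\ast_k)$ For some integer $n\ge k$, the set $\sigma(L_W)\cap[-k,k]$ can be covered by $n^2$ intervals of length $2^{-n}$.

Let $\mathcal O_k$ be the interior, in $\mathrm{LP}(\mathbb R)$, of the set of $W$ with this property. We claim that $\mathcal O_k$ is dense.

Given a periodic potential and $\varepsilon>0$, apply Proposition 3 with $a=k+1$. Choose $n\ge k$ so large that $Cn\le n^2$ and $2(C+1)3^{-n}\le2^{-n}$. Suppose $\|W-W_n\|_\infty<3^{-n}$. By (S2), each point of $\sigma(L_W)\cap[-k,k]$ is within $3^{-n}$ of $\sigma(L_{W_n})\cap[-a,a]$, and hence within $(C+1)3^{-n}$ of $F_n$. So $W$ satisfies $(\ast_k)$. Thus $W_n\in\mathcal O_k$, which proves the claim.

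By Baire's theorem, $\mathcal B=\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set.

**Separation of variables.** Let $W\in\mathcal B$ and $V(x)=\sum_jW(x_j)$. Periodic approximants of $W$ give periodic approximants of $V$, so $V\in\mathrm{LP}(\mathbb R^d)$.

Put $\Sigma=\sigma(L_W)$ and $b=\|W\|_\infty$, so that $\Sigma\subseteq[-b,\infty)$. The spectrum of a tensor sum of self-adjoint operators is the closure of the sum of their spectra [12, Theorem VIII.33 and its corollary]. A finite sum of closed sets that are bounded below is closed. Therefore
$$\sigma(L_V)=\Sigma+\dots+\Sigma\qquad(d\text{ terms}).\tag{5}$$

**Dimension and measure.** Fix $a>0$ and take any integer $k\ge a+db$. If $E_1,\dots,E_d\in\Sigma$ have their sum in $[-a,a]$, then each $E_j$ lies in $[-k,k]$. By $(\ast_k)$ and (5),
$$N\big(d\,2^{-n};\,\sigma(L_V)\cap[-a,a]\big)\le n^{2d}$$
for some $n\ge k$. As $k$ is arbitrarily large, this holds for infinitely many $n$. Since
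$$\frac{\log n^{2d}}{\log(2^n/d)}\to0\qquad\text{and}\qquad n^{2d}\cdot d\,2^{-n}\to0,$$
the spectrum has zero lower box-counting dimension and zero Lebesgue measure. In particular, it has empty interior.

**No isolated points.** We include the standard argument. By (5), it suffices to treat $\Sigma$. An isolated point $E$ of $\Sigma$ would be an eigenvalue of multiplicity at most two, so it would lie outside the essential spectrum. Let $\psi$ be a normalized eigenfunction.

Taking large multiples of the periods of approximants of $W$, we find $t_n\to\infty$ with $\|W-W(\cdot-t_n)\|_\infty\to0$. The unit vectors $\psi(\cdot-t_n)$ tend weakly to $0$, and
$$\|(L_W-E)\psi(\cdot-t_n)\|\le\|W-W(\cdot-t_n)\|_\infty\to0 .$$
By Weyl's criterion, $E$ lies in the essential spectrum, a contradiction. This completes the proof of the Theorem. ∎

## 5. Coupling constants

It is remarked in [4] that positive coupling constants can be included. The present proof gives this as well.

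**Complement.** *The set $\mathcal B$ can be chosen so that the conclusion of the Theorem holds for $V(x)=\sum_j\lambda_jW(x_j)$, for all $W\in\mathcal B$ and all nonzero real $\lambda_1,\dots,\lambda_d$.*

*Proof.* Let $\Lambda_k=\{\lambda:1/k\le|\lambda|\le k\}$, and return to the setting of Proposition 3. Given $(E,\lambda)\in[-a,a]\times\Lambda_k$, apply Lemma 1 to $\lambda V$ with tolerance $|\lambda|\varepsilon$, and divide the resulting potential by $\lambda$. This gives $U$ with $\|U-V\|_\infty<\varepsilon$ and $|D_{\lambda U,P}(E)|>4$.

The last condition is open in $(E,\lambda)$, so one finite family $(U_j)$ serves the whole compact set $[-a,a]\times\Lambda_k$. Define $W_n$ by (4). The rest of that proof applies to every $\lambda W_n$ with $\lambda\in\Lambda_k$, taking $M=k(\|V\|_\infty+\varepsilon)$. The set $F_n$ depends on $\lambda$, but $C$ does not.

In Section 4, require $(\ast_k)$ to hold for all $\lambda W$ with $\lambda\in\Lambda_k$, with one common $n$. Density follows as before, with $C+k$ in place of $C+1$. For large $k$, all the $\lambda_j$ lie in $\Lambda_k$, so the $d$ spectra $\sigma(L_{\lambda_jW})$ have covers at a common scale. The remaining argument is unchanged, with $b=\max_j|\lambda_j|\,\|W\|_\infty$. ∎
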